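\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Spec}{\opname{Spec}}
\newcommand{\Supp}{\opname{Supp}}
\newcommand{\Pic}{\opname{Pic}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\fgmod}{\opname{mod}}
\newcommand{\SL}{\opname{SL}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simple modules and the derived McKay correspondence]{On the images of simple modules under the derived McKay correspondence}
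\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite subgroup $G$ of $\SL_3(\C)$, the equivalence of
Bridgeland--King--Reid associates a complex of coherent sheaves on the
$G$-Hilbert scheme with each irreducible representation of $G$.
Cautis and Logvinenko conjectured that for a non trivial
representation, this complex is a shifted sheaf. We prove their
conjecture for all $G$. We also show that the sheaf is Cohen--Macaulay
and that it is of one of three kinds, which can be told apart using
the socles and the ideals of the $G$-clusters. The proof is a
sign-coherence argument for indices of general presentations, reminiscent
of the one used by Dehy and Keller for rigid objects. It applies more
generally to suitable tilting bundles for projective morphisms with
fibres of dimension at most two.
\end{abstract}

\maketitle

\section{Introduction}

The McKay correspondence relates the irreducible representations of a
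finite subgroup $G$ of $\SL_m(\C)$ to the geometry of a crepant
resolution of $\C^m/G$. For $m=2$, each non trivial irreducible
representation corresponds to an exceptional curve. Ito--Nakamura
\cite{ItoNakamura96} located this curve in the $G$-Hilbert scheme, and
Kapranov--Vasserot \cite{KapranovVasserot00} recovered it from an
equivalence of derived categories. For $m=3$, such an equivalence was
constructed by Bridgeland--King--Reid \cite{BKR01}. The problem of
attaching subvarieties to representations in dimension three goes back
to Reid's recipe \cite{Reid97} \cite{Craw05}. Cautis--Logvinenko
\cite{CautisLogvinenko09} proposed to solve it using the derived
equivalence. Their proposal rests on a conjecture, which is the
subject of this note.

Let us fix a finite subgroup $G$ of $\SL(V)$, where $V=\C^3$. A
{\em $G$-cluster} is a quotient $\C[V]/I$ by a $G$-stable ideal which
is isomorphic to the regular representation. The $G$-Hilbert scheme $Y$
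parametrizes the $G$-clusters. Let $\n\subset\C[V]$ be the ideal of
the origin and
\[
\Psi : \cD^b(\coh^G V) \to \cD^b(\coh Y)
\]
the inverse of the equivalence of \cite{BKR01}. Each irreducible
representation $\rho$ yields a simple equivariant module
$S_\rho=\C[V]/\n\otimes\rho$. The {\em Cautis--Logvinenko conjecture}
states that if $\rho$ is non trivial, then $\Psi(S_\rho)$ has only one
non zero cohomology sheaf. For every $G$ and every non trivial $\rho$,
we prove that
\begin{itemize}
\item[-] the conjecture holds;
\item[-] more precisely, $\Psi(S_\rho)$ is a two-dimensional
Cohen--Macaulay sheaf placed in degree $0$, or the sheaf $\co_C(-1)$
on a smooth rational curve $C$, or a two-dimensional Cohen--Macaulay
sheaf placed in degree $-1$;
\item[-] the first case occurs iff $\rho$ appears in the socle of some
$G$-cluster $\C[V]/I$ but never in $I/\n I$, the second iff it appears
in both places, and the third iff it never appears in a socle;
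\item[-] the first Chern class of $\Psi(S_\rho)$ is a combination of
compact divisors whose non zero coefficients all have the same sign.
\end{itemize}
For abelian groups, the conjecture was proved in
\cite{CautisLogvinenko09} when the singularity is isolated and by
Cautis--Craw--Logvinenko \cite{CautisCrawLogvinenko17} in general.
Bocklandt--Craw--Quintero V\'elez \cite{BCQ15} proved its analogue for
dimer models. These papers use toric geometry and determine the sheaves
explicitly, which we do not attempt. To our knowledge, the best
previous result for non abelian groups is due to Craw--Yamagishi
\cite{CrawYamagishi26}. They prove the conjecture in a strong form, and
deduce a sign-coherence property, when the McKay quiver of $G$ has no
loops, that is, when no $\rho$ occurs in $V\otimes\rho$. This leaves
out, for instance, the simple group of order $168$. Loops play no
r\^ole in our argument. The trivial representation has to be excluded
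from the conjecture already for abelian groups, {\em cf.}
\cite{CautisCrawLogvinenko17}.

Our method has a parallel in the work of Dehy--Keller \cite{DehyKeller08} on
$2$-Calabi--Yau categories, so let us recall their argument. They
present a rigid object as the cone on a general morphism $T_1\to T_0$
and study its index $[T_0]-[T_1]$. They show that the associated module
cannot have both a non zero morphism to a simple module and a non zero
extension with it. It follows that indices are sign-coherent and that a
rigid object is determined by its index. In our situation, the general
morphisms are those from a trivial bundle to a tautological bundle of
the same rank. They allow us to attach an index in $\Z^n$ to each sheaf
on the central fibre, where $n$ is the number of non trivial
irreducible representations. The proof then has three steps:
\begin{itemize}
\item[-] cohomology in degree $0$ has non negative index and cohomology
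in degree $2$ has non positive index (section~\ref{s:index});
\item[-] the index of $S_\rho$ is a basis vector, so it is not a sum of
two non zero non negative vectors; hence if $\Psi(S_\rho)$ had two
cohomology sheaves, one of them would have index zero
(section~\ref{ss:dichotomy});
\item[-] this is impossible because $S_\rho$ is determined by its
index, whereas the points of a surface move (section~\ref{ss:pure}).
\end{itemize}
General presentations and their numerical pairing with modules were
studied systematically by Derksen--Fei \cite{DerksenFei15}. The use of
general sections of tautological bundles goes back to Artin--Verdier
\cite{ArtinVerdier85}, and inequalities related to those of the first
step appear for abelian groups in Craw--Ishii \cite{CrawIshii04}.

The argument uses neither the group, nor smoothness, nor the
Calabi--Yau property. We therefore present it for a projective morphism
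with a fibre of dimension at most two, and return to finite groups in
section~\ref{s:groups}. In this form, our result is a counterpart in
relative dimension two to Van den Bergh's description of the simple
perverse sheaves in relative dimension one \cite{VandenBergh04}.

\section{Cohomology in extreme degrees has a sign-coherent index}
\label{s:index}

Let $k$ be an algebraically closed field, $R$ a commutative noetherian
$k$-algebra and $\m$ a maximal ideal of $R$ with residue field $k$. Let
$Y\to\Spec R$ be a projective morphism whose fibre $Z$ over $\m$ is not
empty. We fix a vector bundle
\[
\cR=\cR_0\oplus\cR_1\oplus\cdots\oplus\cR_n
\]
on $Y$, where $\cR_i$ has constant rank $r_i\geq 1$. We put
$\Lambda=\End_Y(\cR)$ and write $e_i\in\Lambda$ for the projection onto
$\cR_i$. All modules are left modules. Until the end of
section~\ref{s:CM}, we assume that
\begin{itemize}
\item[(H1)] the dimension of $Z$ is at most $2$;
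\item[(H2)] we have $\cR_0=\co_Y$ and each $\cR_i$ is generated by its
global sections;
\item[(H3)] the functor
\[
\Phi=\mathbf{R}\Gamma(Y,\cR\otimes ?):\cD^b(\coh Y)\to\cD^b(\fgmod\Lambda)
\]
is an equivalence;
\item[(H4)] up to isomorphism, the simple $\Lambda$-modules annihilated
by $\m$ are modules $S_0,\ldots,S_n$ such that $\dim_k e_iS_j=\delta_{ij}$.
\end{itemize}
Hypothesis (H3) holds if $\cR^\vee$ is a tilting bundle. Hypothesis
(H4) holds if $R$ is complete local and the $\cR_i$ are indecomposable
and pairwise non isomorphic. We write $\Psi$ for a quasi-inverse of
$\Phi$.

By a {\em sheaf on $Z$}, we mean a coherent sheaf on $Y$ whose support
is contained in $Z$. By a {\em point}, we mean a closed point of $Z$. A
{\em finite module} is a finite-dimensional $\Lambda$-module annihilated
by a power of $\m$. By (H4), the multiplicity of $S_i$ in a finite module
$N$ is $\dim e_iN$. We call the family of these numbers the dimension
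vector of $N$. If $E$ is a sheaf on $Z$, then
\[
\Phi^p(E)=H^p(Y,\cR\otimes E)
\]
is a finite module, which vanishes unless $0\leq p\leq\dim E$.
Conversely, since $\Phi$ is $R$-linear, the image of a finite module
under $\Psi$ is a complex whose cohomology sheaves are sheaves on $Z$.

Recall that the depth of $E$ at a point $y$ of its support is the least
$p$ such that $\Ext^p(k_y,E)\neq 0$, where $k_y$ is the skyscraper
sheaf. Since the Cohen--Macaulay locus of $E$ is open, a
two-dimensional sheaf on $Z$ has depth $2$ at infinitely many points.

\subsection{The index} \label{ss:def}
The {\em index} of a finite module $N$ is the vector
$\ind(N)\in\Z^n$ with components
\[
\ind_i(N)=\dim e_iN-r_i\dim e_0N, \qquad 1\leq i\leq n.
\]
Up to sign, $\ind_i(N)$ is the pairing of $N$ with the class
$r_i[\Lambda e_0]-[\Lambda e_i]$ of a presentation
$\Lambda e_i\to(\Lambda e_0)^{r_i}$. The index of a sheaf $E$ on $Z$ is
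\[
\ind(E)=\sum_p(-1)^p\ind(\Phi^p(E)).
\]
Thus we have $\ind_i(E)=\chi(\cR_i\otimes E)-r_i\chi(E)$. Both indices
are additive on short exact sequences. We order $\Z^n$ componentwise
and denote its standard basis by $\eps_1,\ldots,\eps_n$. For $j\geq 1$,
we have $\ind(S_j)=\eps_j$. If $e_0N=0$, the components of the index
are the multiplicities of the simple modules in $N$. So $S_j$ is
determined by its index in the following strong sense:
\begin{equation} \label{eq:determined}
\mbox{if } e_0N=0 \mbox{ and } \ind(N)\leq\eps_j,
\mbox{ then } N=0 \mbox{ or } N\cong S_j.
\end{equation}

For a point $y$, the complex $\Phi(k_y)$ is the module
$N_y=\cR\otimes k_y$. It has dimension vector $(r_0,\ldots,r_n)$ and
index $0$. By (H2), it is generated by the one-dimensional space
$e_0N_y$. By (H3), we have $\Hom(N_y,N_z)=0$ for $y\neq z$.

\subsection{General presentations control the signs} \label{ss:signs}

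\begin{lemma} Let $E$ be a sheaf on $Z$.
\begin{itemize}
\item[a)] Each submodule $N$ of $\Phi^0(E)$ satisfies $\ind(N)\geq 0$.
\item[b)] Each quotient $N$ of $\Phi^2(E)$ satisfies $\ind(N)\leq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\geq 1$ and choose a closed point in the closure of each
associated point of $E$. By (H2), some finite-dimensional space of
sections of $\cR_i$ generates its fibres at these finitely many points.
Since $k$ is infinite, $r_i$ general sections in this space define a
morphism
\[
s:\co_Y^{r_i}\to\cR_i
\]
which is invertible at the chosen points, and hence at all associated
points of $E$. So we have an exact sequence
\[
0\to E^{r_i}\to\cR_i\otimes E\to E'\to 0,
\]
where $E'$ has dimension at most $1$, by (H1). It follows that $s$
induces an injection $H^0(E)^{r_i}\to H^0(\cR_i\otimes E)$ and a
surjection $H^2(E)^{r_i}\to H^2(\cR_i\otimes E)$.

The components of $s$ are elements of $e_i\Lambda e_0$. For each module
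$N$, they define a linear map
\[
s_N:(e_0N)^{r_i}\to e_iN,
\]
which is functorial in $N$. We have just seen that $s_N$ is injective
for $N=\Phi^0(E)$ and surjective for $N=\Phi^2(E)$. Injectivity passes
to submodules and surjectivity to quotients. The assertions follow by
comparing dimensions.
\end{proof}

\subsection{A sheaf of index zero has finite length} \label{ss:zero}

\begin{lemma}
\begin{itemize}
\item[a)] If $E$ is a sheaf on $Z$ with $\ind(E)=0$, then $E$ has
finite length.
\item[b)] For an integral curve $C\subset Z$, we have
$\ind_i(\co_C)=\deg(\cR_i|_C)$, and the vector $\ind(\co_C)$ is non
negative and non zero. If $E$ is a sheaf on $Z$ of dimension at most
$1$, we have
\[
\ind(E)=\sum_C m_C\ind(\co_C),
\]
where $m_C$ is the length of $E$ at the generic point of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $L$ be an ample line bundle on $Y$ and $m$ an integer. The
function $N\mapsto\chi(L^m\otimes\Psi(N))$ is additive on finite
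modules. So it is a linear function of the dimension vector, and
$\chi(L^m\otimes E)$ is its value on the alternating sum of the
dimension vectors of the $\Phi^p(E)$. If $\ind(E)=0$, this alternating
sum is $\chi(E)$ times the dimension vector of $N_y$, for any point
$y$. Hence
\[
\chi(L^m\otimes E)=\chi(E)\,\chi(L^m\otimes k_y)=\chi(E).
\]
Thus the Hilbert polynomial of $E$ is constant and $E$ has finite
length.

b) The two formulas follow from the Riemann--Roch theorem for curves.
The degrees are non negative by (H2). They do not all vanish, by a).
\end{proof}

\section{A simple module is a shifted sheaf}

In this section and the next, we fix $j\geq 1$ and put
\[
S=S_j, \qquad X=\Psi(S).
\]
We write $\cH^p(X)$ for the cohomology sheaves of $X$.

\subsection{There are at most two cohomology sheaves} \label{ss:two}

\begin{lemma}
We have $\cH^p(X)=0$ unless $p=-1$ or $p=0$.
\end{lemma}

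\begin{proof}
Let $a$ be the greatest and $b$ the least integer $p$ such that
$\cH^p(X)\neq 0$. By truncation, we obtain non zero morphisms
$X\to\cH^a(X)[-a]$ and $\cH^b(X)[-b]\to X$. Their images
\[
S\to\Phi(\cH^a(X))[-a] \quad\mbox{and}\quad \Phi(\cH^b(X))[-b]\to S
\]
are non zero as well. The target of the first has its cohomology in
degrees $\geq a$. So we have $a\leq 0$. The source of the second has
its cohomology in degrees $\leq b+2$. So we have $b\geq -2$. If $b=-2$,
the second morphism yields a non zero map $\Phi^2(\cH^b(X))\to S$. Then
$S$ is a quotient of $\Phi^2(\cH^b(X))$. This contradicts
Lemma~\ref{ss:signs}~b), since $\ind(S)=\eps_j$.
\end{proof}

Put $T=\cH^0(X)$ and $F=\cH^{-1}(X)$. We have a triangle
\[
F[1]\to X\to T\to F[2].
\]
The long exact cohomology sequence of its image under $\Phi$ shows that
\[
\Phi^0(F)=0, \qquad \Phi^1(T)=\Phi^2(T)=0
\]
and that we have an exact sequence
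\begin{equation} \label{eq:four}
0\to\Phi^1(F)\to S\to\Phi^0(T)\to\Phi^2(F)\to 0.
\end{equation}
Moreover, for each point $y$, we have
\begin{equation} \label{eq:socle}
\Hom(S,N_y)=\Hom(X,k_y)=\Hom(T,k_y).
\end{equation}
So $S$ embeds into $N_y$ iff $y$ lies in the support of $T$.

\subsection{If both sheaves occur, one of them has index zero}
\label{ss:dichotomy}

\begin{proposition}
Suppose that $T\neq 0$ and $F\neq 0$. Then $T$ has finite length, $F$
has dimension $2$ and $\Phi(F[2])$ is a module of index $-\eps_j$.
\end{proposition}

\begin{proof}
The morphism $X\to T$ is non zero. So the map $S\to\Phi^0(T)$ is non
zero, and it is injective because $S$ is simple. By (\ref{eq:four}), we
have $\Phi^1(F)=0$. Thus $N=\Phi(T)$ and $N'=\Phi(F[2])$ are modules and
there is an exact sequence
\[
0\to S\to N\to N'\to 0.
\]
Since $F$ is non zero, so is $N'=\Phi^2(F)$. Hence $F$ has dimension
$2$. Now consider the equality
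\[
\eps_j=\ind(N)+(-\ind(N')).
\]
By Lemma~\ref{ss:signs}, both terms on the right are non negative. So
one of them vanishes and the other equals $\eps_j$. The vector
$\ind(N')=\ind(F)$ does not vanish, by Lemma~\ref{ss:zero}~a).
Therefore, we have $\ind(N')=-\eps_j$ and $\ind(T)=\ind(N)=0$. By the
same lemma, $T$ has finite length.
\end{proof}

\subsection{The two sheaves cannot both occur} \label{ss:pure}

\begin{theorem}
Exactly one of the sheaves $\cH^0(X)$ and $\cH^{-1}(X)$ is non zero.
\end{theorem}

\begin{proof}
Since $X$ is non zero, at least one of them is. Suppose that both are.
Then Proposition~\ref{ss:dichotomy} applies. Put $N'=\Phi(F[2])$. The
support of $T$ is finite and $F$ has dimension $2$. So there are
pairwise distinct points $y_1,y_2,\ldots$ outside the support of $T$ at
which $F$ has depth $2$. For each $l$, the space
\[
\Hom(N_{y_l},N')=\Ext^2(k_{y_l},F)
\]
contains a non zero element $f_l$. We claim that the map
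\[
(f_1,\ldots,f_m):N_{y_1}\oplus\cdots\oplus N_{y_m}\to N'
\]
is injective for each $m\geq 0$. This is absurd, since $N'$ is
finite-dimensional.

We prove the claim by induction on $m$, the case $m=0$ being clear.
Suppose that $(f_1,\ldots,f_{m-1})$ is injective and let $Q$ be its
cokernel. Since the modules $N_y$ have index $0$, we have
$\ind(Q)=-\eps_j$. Put $y=y_m$ and let
\[
f:N_y\to Q
\]
be the map induced by $f_m$. It is non zero, for otherwise $f_m$ would
factor through the sum of the $N_{y_l}$, $l<m$, which receives no non
zero map from $N_y$. Let $K$ be the kernel of $f$ and $Q'$ its
cokernel. As $N_y$ is generated by the line $e_0N_y$, the map $f$ is
injective on this line. Hence $e_0K=0$. The exact sequence
\[
0\to K\to N_y\to Q\to Q'\to 0
\]
shows that $\ind(Q')=\ind(K)-\eps_j$. Now $Q'$ is a quotient of
$N'=\Phi^2(F)$, so Lemma~\ref{ss:signs}~b) gives $\ind(K)\leq\eps_j$.
By (\ref{eq:determined}), the module $K$ is zero or isomorphic to $S$.
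The latter is impossible by (\ref{eq:socle}), because $y$ is not in the
support of $T$. So $f$ is injective, and the claim holds for $m$.
\end{proof}

\subsection{An example}
The theorem does not extend from the simple modules $S_j$ to all
indecomposable finite modules annihilated by $e_0$. Let $Y$ be the
total space of $\co_{\PP^2}(-3)$, with zero section $Z$, and let
$\cR_i=\co_Y(i)$ for $0\leq i\leq 2$. This is the case of the scalar
subgroup of order $3$ in $\SL_3(\C)$. Here we have
\[
\Psi(S_0)=\co_Z(-3)[2], \qquad \Psi(S_1)=\Omega^1_Z(-1)[1], \qquad
\Psi(S_2)=\co_Z(-2).
\]
The kernel $K$ of $N_y\to S_0$ is indecomposable and annihilated by
$e_0$. Its index is $\eps_1+\eps_2$. The complex $\Psi(K)$ has the two
cohomology sheaves $k_y$ and $\co_Z(-3)$.

\section{The sheaf is Cohen--Macaulay}
\label{s:CM}

By Theorem~\ref{ss:pure}, we have either $X=F[1]$ or $X=T$ for a sheaf
$F$, respectively $T$, on $Z$. We examine the two cases in turn.

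\subsection{A sheaf in degree $-1$ has depth two} \label{ss:minus}
Suppose that $X=F[1]$. For each point $y$, we have
\[
\Ext^p(k_y,F)=\Ext^{p-1}(N_y,S).
\]
This space vanishes for $p=0$. It also vanishes for $p=1$, since $N_y$
is generated by $e_0N_y$ and $e_0S=0$. So $F$ has depth at least $2$ at
each point of its support. By (H1), it is Cohen--Macaulay of pure
dimension $2$.

\subsection{A sheaf in degree $0$ has pure dimension one or two}
\label{ss:dim}
Suppose that $X=T$. We have $\Hom(k_y,T)=\Hom(N_y,S)=0$ for each point
$y$. So $T$ has no non zero subsheaf of finite length. Let $T_1$ be its
largest subsheaf of dimension at most $1$ and put $T_2=T/T_1$. Then
$T_2$ has no non zero subsheaf of finite length either.

Since $\Phi^1(T)$, $\Phi^2(T)$ and $\Phi^2(T_1)$ vanish, so do
$\Phi^1(T_2)$ and $\Phi^2(T_2)$. Thus we have $\ind(T_2)\geq 0$ by
Lemma~\ref{ss:signs}~a). We also have $\ind(T_1)\geq 0$ by
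Lemma~\ref{ss:zero}~b). The sum of these two vectors is $\eps_j$, so
one of them is zero. By Lemma~\ref{ss:zero}~a), the corresponding sheaf
has finite length and hence vanishes. Therefore $T$ is of pure
dimension $1$ or of pure dimension $2$.

\subsection{In dimension one, the support is a projective line}
\label{ss:curve}

\begin{proposition} The following are equivalent:
\begin{itemize}
\item[i)] $X$ is a sheaf of dimension $1$;
\item[ii)] there is an integral curve $C\subset Z$ such that
$\deg(\cR_i|_C)=\delta_{ij}$ for all $i$.
\end{itemize}
If they hold, then $C$ is isomorphic to $\PP^1$ and $X$ to $\co_C(-1)$.
In particular, $C$ is unique.
\end{proposition}

\begin{proof}
Suppose that i) holds. By Lemma~\ref{ss:zero}~b), the vector
$\eps_j=\ind(X)$ is a non empty sum of vectors $\ind(\co_C)$, all of
which are non negative and non zero. So there is only one term, and
ii) holds.

Suppose that ii) holds. The line bundle $\det(\cR_j)|_C$ is globally
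generated of degree $1$. Two general sections define a finite
birational morphism $C\to\PP^1$, which is an isomorphism because
$\PP^1$ is normal. Each $\cR_i|_C$ is a sum of line bundles of non
negative degree. So it is trivial for $i\neq j$ and isomorphic to
$\co_C(1)\oplus\co_C^{r_j-1}$ for $i=j$. It follows that
$\Phi(\co_C(-1))$ is a finite module with the same dimension vector as
$S$. Hence it is isomorphic to $S$, and $X$ is isomorphic to
$\co_C(-1)$.
\end{proof}

\subsection{In dimension two, the depth is two} \label{ss:plus}

\begin{proposition}
If $X$ is a sheaf $T$ of pure dimension $2$, then $T$ is
Cohen--Macaulay.
\end{proposition}

\begin{proof}
Otherwise $T$ has depth $1$ at some point $y$, and there is a non split
exact sequence
\[
0\to T\to T'\to k_y\to 0.
\]
Then $N=\Phi(T')$ is a module, and it is a non split extension of $N_y$
by $S$. The submodule generated by $e_0N$ maps onto $N_y$. It meets $S$
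because the extension does not split. So $N$ is generated by $e_0N$.

Choose a point $z\neq y$ at which $T$, and hence $T'$, has depth $2$.
Choose a surjection $T'\to k_z$ and let $T''$ be its kernel. Then $T''$
has depth $1$ at $z$. On the other hand, the induced map $N\to N_z$ is
non zero. So it is non zero on $e_0N$, and therefore surjective. Its
kernel has the same dimension vector as $S$ and is thus isomorphic to
$S$. This kernel is $\Phi(T'')$. Hence $T''$ is isomorphic to $T$,
which contradicts the choice of $z$.
\end{proof}

\subsection{The three cases are detected by the modules $N_y$}
\label{ss:main}
Let us consider the two sets of points
\[
A=\{y \mid \Hom(S,N_y)\neq 0\} \quad\mbox{and}\quad
B=\{y \mid \Ext^1(N_y,S)\neq 0\}.
\]
By (\ref{eq:socle}), the set $A$ is the support of $\cH^0(X)$. If
$X=T$, we have $\Ext^1(N_y,S)=\Ext^1(k_y,T)$. So $B$ is empty if $T$ is
Cohen--Macaulay of dimension $2$, and it equals $C$ if $T=\co_C(-1)$.
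If $X=F[1]$, we have $\Ext^1(N_y,S)=\Ext^2(k_y,F)$, and $B$ is the
support of $F$ by section~\ref{ss:minus}. Finally, the support of $X$
is connected, because $X$ is indecomposable. Together with the previous
sections, this gives the following result.

\begin{theorem}
Assume {\rm (H1)--(H4)} and let $j\geq 1$. The complex $X=\Psi(S_j)$
has connected support, and exactly one of the following holds:
\begin{itemize}
\item[a)] $X$ is a Cohen--Macaulay sheaf of pure dimension $2$, and we
have $A=\Supp X$ and $B=\emptyset$;
\item[b)] $X$ is the sheaf $\co_C(-1)$, where $C\cong\PP^1$ is the
unique integral curve in $Z$ with $\deg(\cR_i|_C)=\delta_{ij}$ for all
$i$, and we have $A=B=C$;
\item[c)] $X[-1]$ is a Cohen--Macaulay sheaf of pure dimension $2$, and
we have $A=\emptyset$ and $B=\Supp X$.
\end{itemize}
\end{theorem}

\section{The McKay correspondence in dimension three}
\label{s:groups}

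Let $V=\C^3$ and let $G$ be a finite subgroup of $\SL(V)$. Put
$R=\C[V]^G$, and let $\n\subset\C[V]$ and $\m\subset R$ be the ideals
of the origin. Let $Y$ be the $G$-Hilbert scheme and $\mathcal{U}$ the
universal $G$-cluster, viewed as a vector bundle on $Y$ with compatible
actions of $\C[V]$ and $G$. We use the following result of
Bridgeland--King--Reid \cite[Theorem~1.2]{BKR01}: the scheme $Y$ is
irreducible, the projective morphism $Y\to\Spec R$ is a crepant
resolution, and the functor
\[
\mathbf{R}\Gamma(Y,\mathcal{U}\otimes ?):\cD^b(\coh Y)\to\cD^b(\coh^G V)
\]
is an equivalence. As in the introduction, we call its inverse $\Psi$.

\subsection{The Cautis--Logvinenko conjecture holds} \label{ss:CL}
For a finite-dimensional representation $\tau$ of $G$, put
$\cR_\tau=\Hom_G(\tau,\mathcal{U})$. This is a vector bundle of rank
$\dim\tau$. Let $\rho_0,\ldots,\rho_n$ be the irreducible
representations, with $\rho_0$ trivial, and put $\cR_i=\cR_{\rho_i}$.
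Let us check the hypotheses of section~\ref{s:index}.

The fibre $Z$ is a proper closed subset of an irreducible threefold,
whence (H1). The bundle $\mathcal{U}$ is a quotient of
$\C[V]\otimes\co_Y$ and its invariant part is $\co_Y$, whence (H2). For
each complex $E$ on $Y$, we have
\[
\mathbf{R}\!\Hom_{\coh^G V}\big(\C[V]\otimes\tau,\,
\mathbf{R}\Gamma(Y,\mathcal{U}\otimes E)\big)
=\mathbf{R}\Gamma(Y,\cR_\tau\otimes E),
\]
so that
\begin{equation} \label{eq:proj}
\Psi(\C[V]\otimes\tau)\cong\cR_\tau^\vee.
\end{equation}
The sum of the $\C[V]\otimes\rho_i$ is a projective generator of
$\coh^G V$. By (\ref{eq:proj}), it yields an equivalence between
$\coh^G V$ and $\fgmod\Lambda$, under which the functor of \cite{BKR01}
becomes $\Phi$. This gives (H3). An equivariant module annihilated by
$\m$ is supported at the origin of $V$. So the simple ones are the
modules $S_\rho=\C[V]/\n\otimes\rho$, whence (H4).

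The module $N_y$ is the $G$-cluster $\C[V]/I_y$ parametrized by $y$. If
$\rho$ is non trivial, there are no non zero equivariant module maps
from $\C[V]$ to $S_\rho$. So we have
\[
\Ext^1(N_y,S_\rho)=\Hom_G(I_y/\n I_y,\rho).
\]
Thus, for $S=S_\rho$, the sets of section~\ref{ss:main} are
\begin{align*}
A_\rho &= \{y\in Z \mid \rho \mbox{ occurs in the socle of } \C[V]/I_y\},\\
B_\rho &= \{y\in Z \mid \rho \mbox{ occurs in } I_y/\n I_y\}.
\end{align*}
Theorem~\ref{ss:main} now reads as follows.

\begin{theorem}
Let $G$ be a finite subgroup of $\SL_3(\C)$ and $\rho$ a non trivial
irreducible representation of $G$. Then $\Psi(S_\rho)$ is a shift of a
Cohen--Macaulay sheaf with connected support. Exactly one of the
following holds:
\begin{itemize}
\item[a)] $B_\rho$ is empty, $A_\rho$ is a compact divisor, and
$\Psi(S_\rho)$ is a sheaf with support $A_\rho$;
\item[b)] $A_\rho=B_\rho$ is a smooth rational curve $C$, and
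$\Psi(S_\rho)\cong\co_C(-1)$;
\item[c)] $A_\rho$ is empty, $B_\rho$ is a compact divisor, and
$\Psi(S_\rho)[-1]$ is a sheaf with support $B_\rho$.
\end{itemize}
\end{theorem}

The assertions about $A_\rho$ and $B_\rho$ do not mention derived
categories. They form a three-dimensional counterpart to the
description of the exceptional curves in \cite{ItoNakamura96}.

\subsection{The first Chern classes are sign-coherent} \label{ss:chern}
Let $E_1,\ldots,E_c$ be the prime divisors of $Y$ contained in $Z$.
Their classes in $\Pic(Y)$ are linearly independent. Indeed, a rational
function whose divisor is supported in $Z$ is a unit on the complement
of the origin in $V/G$, and hence on $V/G$, by normality.

\begin{corollary}
Let $\rho$ be a non trivial irreducible representation. There are
unique integers $d_1,\ldots,d_c$ such that
\[
\det(\cR_{V^*\otimes\rho})\otimes\det(\cR_{V\otimes\rho})^{-1}
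\cong\co_Y(d_1E_1+\cdots+d_cE_c).
\]
They are all $\geq 0$ in case {\rm a)} of Theorem~\ref{ss:CL}, all zero
in case {\rm b)} and all $\leq 0$ in case {\rm c)}. In cases {\rm a)}
and {\rm c)}, the support of $\Psi(S_\rho)$ is the union of the $E_l$
with $d_l\neq 0$.
\end{corollary}

\begin{proof}
Since $G$ lies in $\SL(V)$, the representation $\bigwedge^3V^*$ is
trivial and $\bigwedge^2V^*$ is isomorphic to $V$. We apply $\Psi$ to
the Koszul resolution of $S_\rho$ and use (\ref{eq:proj}). The
determinant of $\Psi(S_\rho)$ is then the alternating product of the
determinants of
\[
\cR_\rho^\vee, \quad \cR_{V^*\otimes\rho}^\vee, \quad
\cR_{V\otimes\rho}^\vee, \quad \cR_\rho^\vee,
\]
which is the left hand side of the formula. On the other hand, the
determinant of a sheaf on $Z$ is $\co_Y(\sum m_lE_l)$, where $m_l$ is
its length at the generic point of $E_l$, and a shift by one inverts
the determinant. So the assertions follow from Theorem~\ref{ss:CL}.
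\end{proof}

In particular, the isomorphism class of this line bundle determines
both the support of $\Psi(S_\rho)$ in cases a) and c) and the degree in
which its cohomology sheaf lies.

\subsection{Other resolutions to which the theorem applies}
Let $G$ be a finite subgroup of $\SL_m(\C)$ and $Y$ the main component
of its $G$-Hilbert scheme. The verification in section~\ref{ss:CL}
remains valid whenever the functor of \cite{BKR01} is an equivalence
and the fibre over the origin has dimension at most $2$. So
Theorem~\ref{ss:main} applies in this case.

It also applies to a non-commutative crepant resolution of a
three-dimensional Gorenstein singularity which satisfies (H4) and has a
vertex $0$ of rank one. One takes for $Y$ the main component of the
moduli space of modules which are generated at the vertex $0$ and whose
dimension vector is given by the ranks. Then (H2) holds by construction,
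and (H3) is the derived equivalence of
\cite[Theorem~6.3.1]{VandenBergh04b}. For the algebras associated with
consistent dimer models, we recover the fact, proved in \cite{BCQ15},
that the simple modules at the non zero vertices correspond to shifted
sheaves.

\end{document}
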